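\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ds}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ms}{(X,\ds,\mm)}
\newcommand{\pr}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Ent}{\mathrm{Ent}_{\mm}}
\newcommand{\Dom}{\mathrm D(\Ent)}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\rcd}{\mathrm{RCD}(K,\infty)}
\newcommand{\rcdkn}{\mathrm{RCD}(K,N)}
\newcommand{\xx}{\mathbf x}

\title{\Large\bf Wasserstein barycenters by stopping the entropy flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

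\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Han, Liu and Zhu on Jensen's inequality and on the existence, uniqueness and absolute continuity of Wasserstein barycenters. It covers $\rcd$ spaces and extended metric measure spaces whose entropy has an ${\rm EVI}_K$ gradient flow. The flow lowers the barycenter cost for as long as Jensen's inequality fails. Stopping it once the inequality nearly holds yields both the inequality and the existence of a barycenter, directly from the definition of the flow.

The same stopping lemma proves the inequality with a dimension parameter. As an application, we recover the well-posedness of multi-marginal optimal transport on RCD spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to derive the main theorem of Han--Liu--Zhu \cite{HLZ} from one elementary lemma. We first recall the theorem, then compare the two proofs, and finally state two companion results of \cite{HLZ} that our argument also gives.

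\subsection*{Wasserstein barycenter}

Let $\ms$ be an extended metric measure space, and let $\Omega$ be a probability measure on its Wasserstein space $(\pr(X),W_2)$. Put
\[
V(\nu):=\int W_2^2(\nu,\mu)\dd\Omega(\mu),\qquad \Var(\Omega):=\inf_{\nu\in\pr(X)}V(\nu).
\]
When $\Var(\Omega)<\infty$, the minimizers of $V$ are called \emph{barycenters} of $\Omega$. They were studied by Agueh--Carlier \cite{AC} on $\R^n$, by Kim--Pass \cite{KP} on Riemannian manifolds, and by Jiang \cite{Jiang} on Alexandrov spaces. Those works use the local structure of $X$. The following theorem does not even require local compactness.

\begin{theorem}[Jensen's inequality, existence and uniqueness; {\cite[Theorems 1.3 and 1.4]{HLZ}}]\label{th:main}
Let $K\in\R$ and $\Var(\Omega)<\infty$. Suppose that we are in one of two cases:
\begin{itemize}
\item[\bf A.] $\ms$ is an $\rcd$ space, and $\Omega(\pr_2(X))=1$;
\item[\bf B.] $\mm(X)=1$, and an ${\rm EVI}_K$ gradient flow of $\Ent$ starts from every measure at finite distance from $\Dom$.
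\end{itemize}
Then every barycenter $\bar\mu$ of $\Omega$ satisfies
\begin{equation}\label{WJI}
\Ent(\bar\mu)\le\int\Ent(\mu)\dd\Omega(\mu)-\frac K2\int W_2^2(\bar\mu,\mu)\dd\Omega(\mu).\tag{WJI}
\end{equation}
If $\int\Ent\dd\Omega<\infty$, then a barycenter exists, and every barycenter has finite entropy and is therefore absolutely continuous. If moreover $\ms$ has the weak Monge property, the barycenter is unique.
\end{theorem}

\subsection*{Stopping the flow}

The idea of averaging the evolution variational inequality (EVI) against $\Omega$ is due to \cite{HLZ}. It extends an argument of Daneri--Savar\'e \cite{DS} for geodesics, and it is our starting point as well.

In \cite{HLZ} the flow runs for a prescribed time. The integral form of EVI from \cite{DS}, which rests on the monotonicity of the entropy along the flow, gives an approximate Jensen inequality. For existence, an $\epsilon$-minimizer of $V$ is moved for time $\epsilon$, following \cite[Lemma 5.2]{AGS}. This bounds its entropy but may raise its cost. A second argument is therefore needed to show that the new sequence is still minimizing. It starts a flow from $\Omega$-almost every measure, compares these flows with the first one by Wasserstein contraction, estimates their displacement, and passes to the limit in two parameters \cite[Theorem 5.8]{HLZ}. The survey \cite{HLZs} presents the same proof of Jensen's inequality, and the sequel \cite{HL} refers to \cite{HLZ} for the inequality on RCD spaces. We know of no other proof in this generality.

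We let the \emph{Jensen deficit}
\begin{equation}\label{eq:J}
J(\nu):=\Ent(\nu)+\frac K2V(\nu)-\int\Ent\dd\Omega
\end{equation}
choose the time. Averaged against $\Omega$, the inequality defining the flow reads $\ddt V(\nu_t)\le-2J(\nu_t)$. In words,
\begin{quote}
\emph{the flow lowers the cost for as long as Jensen's inequality fails.}
\end{quote}
The cost of a barycenter cannot be lowered, so \eqref{WJI} holds. Any other competitor can be moved until $J\le1$ with no increase of cost. Hence $V$ has a minimizing sequence of bounded entropy, and so a minimizer.

The second argument of \cite{HLZ} thus disappears. We use no contraction estimate, no flows starting from the data, and no monotonicity of the entropy. Case A enters, exactly as in \cite{HLZ}, through the standard EVI characterization of RCD spaces. For uniqueness we keep the usual convexity argument \cite{KP,HLZ}.

\subsection*{Dimension bounds and multi-marginal transport}

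For $N\in[1,\infty)$, let $s$ solve $s''+\frac KNs=0$ with $s(0)=0$ and $s'(0)=1$. Set
\[
a(r):=\frac r{s(r)},\qquad b(r):=\frac{r\,s'(r)}{s(r)},\qquad U_N:=e^{-\Ent/N},
\]
with $a(0)=b(0)=1$. A different choice of $J$ gives the next theorem. It needs neither the growth estimates for the flow in \cite[Lemma 5.10]{HLZ} nor separate arguments for the two signs of $K$.

\begin{theorem}[Dimensional Jensen inequality; {\cite[Theorem 1.5]{HLZ}}]\label{th:dim}
Let $\ms$ be an $\rcdkn$ space, and let $\Omega$ be a Borel probability measure on $\pr_2(X)$ with $\Var(\Omega)<\infty$. Every barycenter $\bar\mu$ satisfies
\begin{equation}\label{eq:dim}
\int a\big(W_2(\bar\mu,\mu)\big)U_N(\mu)\dd\Omega(\mu)\le U_N(\bar\mu)\int b\big(W_2(\bar\mu,\mu)\big)\dd\Omega(\mu).
\end{equation}
If $\Omega(\Dom)>0$, there is exactly one barycenter, and its entropy is finite.
\end{theorem}

For finitely many measures, the entropy hypothesis can be weakened to absolute continuity. Given $\xx=(x_1,\dots,x_n)\in X^n$ and $y\in X$, write
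\[
q(\xx,y):=\sum_{i=1}^n\ds^2(x_i,y),\qquad c(\xx):=\inf_{y\in X}q(\xx,y).
\]

\begin{theorem}[Multi-marginal transport; {\cite[Theorems 5.16 and 5.17]{HLZ}}]\label{th:mot}
Let $\mu_1,\dots,\mu_n\in\pr_2(X)$. Suppose either that $\ms$ is $\rcdkn$ and $\mu_1\ll\mm$, or that it is $\rcd$ and $\mu_i\ll\mm$ for all $i$. Then:
\begin{itemize}
\item[(i)] $\frac1n\sum_i\delta_{\mu_i}$ has exactly one barycenter, which is absolutely continuous;
\item[(ii)] exactly one coupling $\pi$ of $\mu_1,\dots,\mu_n$ minimizes $\int c\dd\pi$, and it is induced by a map of $x_1$;
\item[(iii)] for $\pi$-a.e.\ $\xx$, the function $q(\xx,\cdot)$ has exactly one minimizer.
\end{itemize}
\end{theorem}

The separate theory of the Barycenter-Curvature-Dimension condition in \cite[\S6]{HLZ} is not treated here.

\medskip

\noindent{\bf Organization of the paper:} Section \ref{sec:pre} fixes the setting and states the background results. Theorem \ref{th:main} is proved in \S\ref{sec:K}, Theorem \ref{th:dim} in \S\ref{sec:KN}, and Theorem \ref{th:mot} in \S\ref{sec:mot}.

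\section{Wasserstein space and gradient flows}\label{sec:pre}

\subsection{Distance and entropy}

Extended metric measure spaces are those of \cite[Definition 4.7]{AES}. In particular, $X$ is a Hausdorff space, $\ds$ may take the value $+\infty$, and $\mm$ belongs to the set $\pr(X)$ of Radon probability measures. RCD spaces are complete, separable and geodesic, and their reference measure has full support and may have infinite mass. On them we work in the set $\pr_2(X)$ of probability measures with finite second moment.

We put $\Ent(\rho\mm)=\int\rho\ln\rho\dd\mm$, and $\Ent(\mu)=+\infty$ if $\mu\not\ll\mm$. The set where $\Ent$ is finite is denoted by $\Dom$. Recall that $\Ent$ is lower semicontinuous with respect to $W_2$. Recall also that optimal plans exist and that $W_2$ is lower semicontinuous under weak convergence \cite[\S5, Theorem 5.1]{AES}. As the statement of Theorem \ref{th:main} presupposes, $\Ent$ and the functions $W_2(\nu,\cdot)$ are taken to be $\Omega$-measurable.

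In case A we use the customary change of reference measure. There are $o\in X$ and $\lambda>0$ such that $\tilde\mm:=e^{-\lambda\ds^2(\cdot,o)}\mm$ is finite (Theorem \ref{th:flow} below). Any $\nu$ with $V(\nu)<\infty$ is at finite distance from $\pr_2(X)$, so it lies in $\pr_2(X)$. Hence $V(\delta_o)<\infty$, and
\begin{equation}\label{eq:tilt}
\mathrm{Ent}_{\tilde\mm}(\nu)=\Ent(\nu)+\lambda W_2^2(\nu,\delta_o),\qquad
W_2^2(\nu,\delta_o)\le2V(\nu)+2V(\delta_o)
\end{equation}
for $\nu\in\pr_2(X)$. In case B we put $\tilde\mm:=\mm$. In both cases $\mathrm{Ent}_{\tilde\mm}$ is bounded below, so the negative part of $\Ent$ is $\Omega$-integrable.

\subsection{Gradient flows}

We use only the following defining properties of an ${\rm EVI}_K$ gradient flow $(\nu_t)_{t\ge0}$ of $\Ent$ with $\nu_0=\nu$; see \cite[\S3]{AES} or \cite[\S3.3]{HLZ}.
\begin{itemize}
\item[(E1)] The curve is locally absolutely continuous on $(0,\infty)$, and we have $\liminf_{t\downarrow0}\Ent(\nu_t)\ge\Ent(\nu)$.
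\item[(E2)] If $\mu\in\Dom$ and $W_2(\nu,\mu)<\infty$, then $W_2(\nu_t,\mu)\to W_2(\nu,\mu)$ as $t\downarrow0$, and for a.e.\ $t>0$
\begin{equation}\label{EVI}
\frac12\ddt W_2^2(\nu_t,\mu)+\frac K2W_2^2(\nu_t,\mu)\le\Ent(\mu)-\Ent(\nu_t).
\end{equation}
\end{itemize}

\begin{theorem}[{\cite[Theorem 5.1]{AGS}, \cite[Theorem 6.1]{AGMR}, \cite[Theorem 3.17]{EKS}}]\label{th:flow}
On an $\rcd$ space, $\int e^{-\lambda\ds^2(\cdot,o)}\dd\mm<\infty$ for some $o\in X$ and $\lambda>0$, and a $W_2$-continuous ${\rm EVI}_K$ gradient flow $(\nu_t)_{t\ge0}$ of $\Ent$ starts from each $\nu\in\pr_2(X)$.

An $\rcdkn$ space is $\rcd$. On such a space, for $\mu\in\Dom$ and $w_t:=W_2(\nu_t,\mu)$, the flow also satisfies
\begin{equation}\label{EVIN}
\ddt s^2(w_t/2)+Ks^2(w_t/2)\le\frac N2\Big(1-\frac{U_N(\mu)}{U_N(\nu_t)}\Big)\qquad\text{for a.e. }t>0.
\end{equation}
\end{theorem}

\subsection{Optimal maps}

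The \emph{weak Monge property} says that, between two absolutely continuous probability measures at finite distance, the optimal plan is unique and is induced by a map.

\begin{remark}
In \cite{HLZ} the property is worded as the existence of a unique optimal map $T$ from $\mu$ to $\nu$, for every such pair. This is equivalent. Indeed, split an optimal plan $\pi$ into its restrictions to $E\times X$ and $(X\setminus E)\times X$, and replace each piece by the optimal map between its marginals. The result is an optimal map from $\mu$ to $\nu$, so it is $T$. Thus $\pi(E\times F)=\mu(E\cap T^{-1}F)$ for all Borel sets $E,F$.
\end{remark}

The next result is used only for Theorems \ref{th:dim} and \ref{th:mot}.

\begin{theorem}[{\cite{RS}, \cite[Theorems 1.1 and 1.2]{GRS}}]\label{th:maps}
Let $\mu,\nu\in\pr_2(X)$ with $\mu\ll\mm$. If $\ms$ is $\rcdkn$, or if it is $\rcd$ and $\nu\ll\mm$, then the optimal plan from $\mu$ to $\nu$ is unique and is induced by a map.
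\end{theorem}

\section{Barycenters via stopped gradient flows}

We begin with the stopping lemma. It plays the role that Ekeland's principle \cite{Ek} plays in other variational problems: it improves a competitor without raising its cost.

\begin{lemma}[Stopping lemma]\label{lem:stop}
Let $(\nu_t)_{t\ge0}$ be a curve in $\pr(X)$ with $V(\nu_0)<\infty$. Let $J$ be any functional such that $t\mapsto J(\nu_t)\in(-\infty,+\infty]$ is lower semicontinuous and
\begin{equation}\label{eq:descent}
V(\nu_t)+2\int_0^tJ(\nu_r)\dd r\le V(\nu_0)\qquad\forall t\ge0.
\end{equation}
Then:
\begin{itemize}
\item[(i)] there is $T\ge0$ with $J(\nu_T)\le1$ and $V(\nu_T)\le V(\nu_0)$;
\item[(ii)] if $\nu_0$ is a barycenter, then $J(\nu_0)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta>0$. The closed set $\{t\ge0:J(\nu_t)\le\delta\}$ is not empty, since otherwise \eqref{eq:descent} would make $V(\nu_t)$ negative for large $t$. Its least element $T$ satisfies
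\[
J(\nu_T)\le\delta,\qquad V(\nu_T)+2\delta T\le V(\nu_0).
\]
Taking $\delta=1$ gives (i). If $\nu_0$ minimizes $V$, then $T=0$ for every $\delta$, which gives (ii).
\end{proof}

\subsection{\texorpdfstring{${\rm EVI}_K$}{EVI(K)} flows: the main theorem}\label{sec:K}

\begin{proposition}[EVI implies descent]\label{prop:descent}
In case A or B, suppose that $\int\Ent\dd\Omega<\infty$, and let $J$ be given by \eqref{eq:J}. If $V(\nu)<\infty$, then an ${\rm EVI}_K$ flow starts from $\nu$, and it satisfies the hypotheses of Lemma \ref{lem:stop}.
\end{proposition}

\begin{proof}
The set $G:=\{\mu\in\Dom:W_2(\nu,\mu)<\infty\}$ has full $\Omega$-measure. In particular it contains some $\mu_0$, so the flow exists. For $\mu\in G$, the function $t\mapsto W_2(\nu_t,\mu)$ is continuous on $[0,\infty)$, and
\[
W_2(\nu_t,\mu)\le W_2(\nu_t,\mu_0)+W_2(\mu_0,\nu)+W_2(\nu,\mu).
\]
By dominated convergence, $V(\nu_t)$ is finite and continuous in $t$. By (E1), $\Ent(\nu_t)$ is lower semicontinuous on $[0,\infty)$, hence locally bounded below. The same then holds for $J(\nu_t)$. Integrating \eqref{EVI} in time gives, for $\mu\in G$,
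\[
W_2^2(\nu_t,\mu)+2\int_0^t\Big(\Ent(\nu_r)+\frac K2W_2^2(\nu_r,\mu)-\Ent(\mu)\Big)\dd r\le W_2^2(\nu,\mu).
\]
By Fubini's theorem, the $\Omega$-average of this inequality is \eqref{eq:descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $\int\Ent\dd\Omega<\infty$, since otherwise \eqref{WJI} is trivial and nothing else is claimed. By Proposition \ref{prop:descent}, we can then apply Lemma \ref{lem:stop} from any starting point of finite cost.

\medskip\noindent{\bf Step 1: Jensen's inequality.}
By Lemma \ref{lem:stop}(ii), every barycenter satisfies $J(\bar\mu)\le0$. This is \eqref{WJI}. It gives $\Ent(\bar\mu)<\infty$, and so $\bar\mu\ll\mm$.

\medskip\noindent{\bf Step 2: Existence.}
By Lemma \ref{lem:stop}(i), $V$ has a minimizing sequence $(\nu^k)$ with $J(\nu^k)\le1$. Since $V(\nu^k)$ is bounded, $\Ent(\nu^k)$ is bounded above.

So is $\mathrm{Ent}_{\tilde\mm}(\nu^k)$, by \eqref{eq:tilt} in case A. The densities $\mathrm d\nu^k/\mathrm d\tilde\mm$ are therefore uniformly integrable. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1(\tilde\mm)$ to the density of some $\bar\mu\in\pr(X)$. Along this subsequence, lower semicontinuity of $W_2$ and Fatou's lemma give $V(\bar\mu)\le\lim_kV(\nu^k)=\Var(\Omega)$.

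\medskip\noindent{\bf Step 3: Uniqueness.}
Let $\bar\mu_1,\bar\mu_2$ be barycenters, and put $\bar\mu:=\frac12(\bar\mu_1+\bar\mu_2)\ll\mm$. If $\pi_i$ is an optimal plan from $\mu$ to $\bar\mu_i$, then $\pi:=\frac12(\pi_1+\pi_2)$ couples $\mu$ with $\bar\mu$, so
\[
W_2^2(\mu,\bar\mu)\le\tfrac12W_2^2(\mu,\bar\mu_1)+\tfrac12W_2^2(\mu,\bar\mu_2).
\]
Since $V(\bar\mu)\ge\Var(\Omega)$, the two sides are finite and equal for $\Omega$-a.e.\ $\mu$. Fix one such $\mu\in\Dom$. Then $\pi$ is optimal, so by the weak Monge property it is induced by a map $T$. As $\pi_i\le2\pi$ and $\pi_i$ has first marginal $\mu$, the plan $\pi_i$ is induced by $T$ as well. Hence $\bar\mu_1=T_\sharp\mu=\bar\mu_2$.
\end{proof}

\subsection{\texorpdfstring{${\rm EVI}_{K,N}$}{EVI(K,N)} flows: the dimension parameter}\label{sec:KN}

If $K>0$, an $\rcdkn$ space has diameter at most $\pi\sqrt{(N-1)/K}$ \cite[Corollary 2.6]{St}, which is less than the first positive zero of $s$. So for every $K$, the functions $a,b$ are continuous on the range of $W_2$, and on that range
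\begin{equation}\label{eq:ab}
a(r)\ge e^{-Cr},\qquad|b(r)|\le C(1+r)
\end{equation}
for some $C=C(K,N)$.

\begin{proof}[Proof of Theorem \ref{th:dim}]
On $\pr_2(X)$ define
\[
A(\nu):=\int a\big(W_2(\nu,\mu)\big)U_N(\mu)\dd\Omega(\mu),\qquad
B(\nu):=\int b\big(W_2(\nu,\mu)\big)\dd\Omega(\mu),
\]
and $J_N:=N(A/U_N-B)$, with the convention $0/0=0$. The functional $B$ is finite and continuous by dominated convergence. If $\Omega(\Dom)=0$, then $A\equiv0$. Otherwise $A$ is strictly positive, and it is lower semicontinuous by Fatou's lemma. The functional $1/U_N$ has the same two properties. In either case $J_N$ is lower semicontinuous.

Let $(\nu_t)$ be the flow from $\nu\in\pr_2(X)$. The identities $2s(r/2)s'(r/2)=s(r)$ and $2Ks^2(r/2)=N(1-s'(r))$ turn \eqref{EVIN} into
\[
s(w_t)\,\dot w_t\le N\big(s'(w_t)-U_N(\mu)/U_N(\nu_t)\big).
\]
Multiplying by $2a(w_t)$ and integrating, we get
\[
w_t^2+2N\int_0^t\Big(a(w_r)\frac{U_N(\mu)}{U_N(\nu_r)}-b(w_r)\Big)\dd r\le w_0^2
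\]
for $\mu\in\Dom$. This remains true when $U_N(\mu)=0$: discard the nonnegative first term of the integrand, and use the density of $\Dom$ in $\pr_2(X)$. Averaging against $\Omega$ gives \eqref{eq:descent} for $J_N$.

By Lemma \ref{lem:stop}(ii), every barycenter satisfies $A(\bar\mu)/U_N(\bar\mu)\le B(\bar\mu)<\infty$. This implies \eqref{eq:dim}.

Now suppose that $\Omega(\Dom)>0$. By \eqref{eq:tilt}, each sublevel set of $V$ is $W_2$-bounded. On such a set, \eqref{eq:ab} and the triangle inequality show that $B$ is bounded and that $A$ is bounded away from zero. An upper bound for $J_N$ therefore gives one for $\Ent$. Thus all barycenters have finite entropy, and Lemma \ref{lem:stop}(i) provides a minimizing sequence with entropy bounded above. Steps 2 and 3 of \S\ref{sec:K} now give existence and uniqueness, with Theorem \ref{th:maps} supplying the map $T$.
\end{proof}

\subsection{Multi-marginal optimal transport}\label{sec:mot}

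As in \cite{HLZ}, we reduce to finite entropy by restricting plans. We keep the barycenter variable $y$ as an additional coordinate, so we need not know in advance that $q(\xx,\cdot)$ has a minimizer.

Let $\pi$ range over the couplings of $\mu_1,\dots,\mu_n\in\pr_2(X)$. Let $\eta$ range over the probability measures on $X^n\times X$ whose first $n$ marginals are the $\mu_i$; we call these \emph{extended plans}. We have the familiar identity (cf.\ \cite{CE,AC})
\begin{equation}\label{eq:three}
\min_\pi\int c\dd\pi=\inf_\eta\int q\dd\eta=\inf_\nu\sum_{i=1}^nW_2^2(\mu_i,\nu)<\infty.
\end{equation}
The minimum is attained because $c$ is continuous and nonnegative and the couplings form a weakly compact set. For the first equality, use $c\le q$ in one direction. In the other, send $\xx$ to the first point $y$ of a fixed dense sequence with $q(\xx,y)<c(\xx)+\epsilon$. The second equality follows by gluing optimal plans along $\nu$.

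It follows that the barycenters of $\frac1n\sum_i\delta_{\mu_i}$ are exactly the last marginals of optimal extended plans. For such a plan, each $(x_i,y)$-marginal is optimal for $W_2$, and $q=c$ almost everywhere. A normalized restriction of an optimal extended plan is optimal for its own first $n$ marginals, since improving a piece would improve the whole.

\begin{proof}[Proof of Theorem \ref{th:mot}]
Call a Borel box $Q=Q_1\times\dots\times Q_n$ \emph{good} if $\mathrm d\mu_i/\mathrm d\mm$ is bounded on $Q_i$ for each $i$ for which $\mu_i\ll\mm$ is assumed. Using level sets of the densities, we can partition $X^n$ into countably many good boxes, in such a way that any prescribed Borel box is a union of members. If a coupling of the $\mu_i$ is restricted to a good box and normalized, Theorem \ref{th:main} or \ref{th:dim} applies to its marginals. So these marginals have a barycenter, and all their barycenters are absolutely continuous.

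\medskip\noindent{\bf Step 1: There is at most one optimal extended plan.}
Let $\eta$ be one, with last marginal $\nu$. Restricting $\eta$ to the sets $Q\times X$, for $Q$ in a good partition, we see that $\nu$ is a countable mixture of absolutely continuous measures. Hence $\nu\ll\mm$. By Theorem \ref{th:maps}, there are Borel maps with $y=S(x_1)$ and $x_i=T_i(y)$ for $\eta$-a.e.\ $(\xx,y)$. So every optimal extended plan is induced by a map of $x_1$. Applied to the average of two such plans, this shows that they coincide.

\medskip\noindent{\bf Step 2: It exists and projects onto every optimal coupling.}
Fix an optimal coupling $\pi$ and a good partition. For each member $Q$ with $\pi(Q)>0$, choose an optimal extended plan $\eta_Q$ for the marginals of $\pi|_Q/\pi(Q)$. Since $Q$ is a product, $\eta_Q$ is concentrated on $Q\times X$. The extended plan $\eta:=\sum_Q\pi(Q)\eta_Q$ satisfies $\int q\dd\eta\le\int c\dd\pi$, by \eqref{eq:three} on each box. Thus $\eta$ is optimal, and $\eta(Q\times X)=\pi(Q)$ for every member $Q$.

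By Step 1, $\eta$ depends neither on the partition nor on $\pi$. So $\eta(Q\times X)=\pi(Q)$ for all Borel boxes, and $\pi$ is the projection of $\eta$. This proves (i) and (ii).

\medskip\noindent{\bf Step 3: Pointwise barycenters.}
For $\pi$-a.e.\ $\xx$, the point $S(x_1)$ minimizes $q(\xx,\cdot)$. Let $E$ be the projection to $X^n$ of the Borel set $\{(\xx,y):q(\xx,y)=c(\xx),\ y\ne S(x_1)\}$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, this Borel set contains the graph of a universally measurable map on $E$. Using that map on $E$ and $S(x_1)$ elsewhere, we extend $\pi$ to an optimal extended plan. By Step 1 it equals $\eta$, so $\pi(E)=0$. This proves (iii).
\end{proof}

\end{document}
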